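\documentclass[prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Nc}{N_\mathrm{c}}
\newcommand{\Nex}{N_\mathrm{exc}}
\newcommand{\kT}{k_\mathrm{B}T}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Bose-Einstein Condensation of Photons in Large Switched Quantum Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contact with a dye can condense photons into the ground state of a four-site ring, but in a static ring of $L$ sites the critical photon number grows as $L^2$ and the condensate has no phase winding. Here we show theoretically that both restrictions are overcome when the even and odd bonds are opened in alternation. For a large dye reservoir we obtain the steady state in closed form for every even $L$. At resonance and low cavity loss the critical photon number is $(L-3/2)\,\kT/2J$, where $J$ is the mean tunnel coupling. With experimental dye parameters, the correction to this value stays below one percent in ideal rings of up to $10^6$ sites. A sum rule shows that no periodic modulation with the same mean coupling gives an evenly spread condensate a critical number below $(L-2)\,\kT/2J$. A staggered detuning between the pulses yields a circulating condensate with any chosen winding number up to $L/4$, at a critical number of the same order.
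\end{abstract}

\maketitle

Photons that are repeatedly absorbed and emitted by dye molecules accumulate in the lowest mode of a microcavity~\cite{Klaers}. Structured mirrors have extended this way of preparing states of light to a double well~\cite{Kurtscheid} and, in the experiment of Redmann \emph{et al.}~\cite{Redmann}, to the symmetric state of a four-site ring, whose sites were shown to be mutually coherent. Larger rings face the absence of long-range order in one dimension~\cite{Hohenberg}. The lowest levels approach each other as $1/L^2$, so the photon number needed per site grows with the number of sites $L$. Moreover, the ground state of a ring with positive tunnel couplings is nodeless and cannot circulate.

Recent theory has quantified the limits of static arrays. For $n$ photons per site, the coherence length of a dye-filled chain is $2Jn/\kT$ when the dye reservoir is large, and it is predicted to double at most when the reservoir is small~\cite{Gladilin,Yzewyn}. Long chains also desynchronize in very weak potential gradients~\cite{Luyckx}. Vortices have been sought with an orbiting pump spot~\cite{Dhar}, and modulated tunneling was named as a prospect in Ref.~\cite{Redmann}. For bosons that exchange heat with a bath, driving can favor condensation~\cite{Needle,Diermann}. Closest to the present work, Schnell \emph{et al.}~\cite{Schnell} showed that a resonant local drive can heat most modes of an atomic chain while sparing a standing wave, which then condenses. They solved a 49-site chain numerically at ultraweak bath coupling and gave a rough estimate that corresponds to a critical number linear in $L$. We adopt their idea of a spared mode. The switching sequence used below is known as a staggered quantum walk~\cite{Moqadam}. Its action is related to the acceleration of Markov chains by persistent motion~\cite{Diaconis} and to mode selection in Dirac-point lasers~\cite{Contractor}.

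In this Letter, we solve a periodically switched photon ring exactly, at finite coupling to the dye and for any even number of sites. The symmetric state observed in Ref.~\cite{Redmann} then condenses at a photon number per site that is independent of $L$ over several orders of magnitude. We prove that this number is optimal among all periodic modulations, up to the thermal population of a single site. A modified sequence condenses the photons into states of nonzero winding, also in the four-site ring. All results are analytical; no experiment is reported.

We consider one polarization and one orbital per site, $j=0,\dots,L-1$, with $L\ge4$ even. We set $\hbar=1$ and measure energies from the on-site level. The photons have the single-particle Hamiltonian $h(t)$, and all sites contain the same dye, whose memory time is short compared with the tunneling and switching times. As in the equilibrium description of Ref.~\cite{Redmann}, the reservoir is taken large enough to have a fixed, uniform excitation. The one-body density matrix then obeys~\cite{Keeling,Gladilin,SM}
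\begin{equation}
\dot C=-i[h,C]-\kappa\{h-\mu,C\}+2\kappa\Theta .
\label{eq:model}
\end{equation}
Here the pump sets $\mu$, and $2\kappa\Theta$ is the emission rate into a mode at energy $\mu$. Cavity loss is included in the parameters, and $\Theta=\kT$ when loss is slow compared with absorption. The matrix $C$ contains a constant offset of order one photon per mode~\cite{SM}, which we keep in all photon numbers. We define the critical number $\Nc$ as the limit of the population $\Nex$ outside the condensate mode when the condensate population $n_0$ diverges.

For a static ring with coupling $J$, the steady state is $C=\Theta/(h-\mu)$, the Bose-Einstein distribution for a band that is narrow compared with $\kT$. Summing over the excited levels gives
\begin{equation}
\Nc^\mathrm{stat}=\sum_{m=1}^{L-1}\frac{\Theta}{4J\sin^2(\pi m/L)}=n_*\frac{L^2-1}{6},
\label{eq:static}
\end{equation}
where $n_*=\Theta/2J$.

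We now open the two sets of bonds alternately, each for a time $\tau$ and with coupling $2J$:
\begin{equation}
h(t)=\begin{cases}-2JS_1, & 0<t<\tau,\\ -2JS_2, & \tau<t<2\tau .\end{cases}
\label{eq:drive}
\end{equation}
The matrix $S_1$ exchanges the sites $2m$ and $2m+1$, and $S_2$ exchanges $2m+1$ and $2m+2$. The time average of Eq.~\eqref{eq:drive} is the static ring. At each instant the system consists of separate double wells, and the symmetric state $\psi_0=(1,\dots,1)/\sqrt L$ is bonding in all of them. It therefore keeps the energy $-2J$ at all times.

The other modes behave differently when the pulse area $\vartheta=2J\tau$ equals $\pi/2$, which we call resonance. Each pulse then swaps the fields of two neighbors, so that photons travel ballistically to the right or to the left. During one round trip, every right mover shares a double well with every left mover. The energy averaged along this motion is described by the operator~\cite{SM}
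\begin{equation}
K=-2J\left(|\psi_0\rangle\langle\psi_0|-|\psi_\pi\rangle\langle\psi_\pi|\right),
\label{eq:K}
\end{equation}
where $\psi_\pi$ is the state with alternating signs. A weakly coupled dye populates the modes according to their mean energy (cf.\ Ref.~\cite{Arimondo}). It thus finds $\psi_0$ separated from all other modes by at least $2J$, whatever the size of the ring.

The exact solution confirms this picture without assuming weak coupling~\cite{SM}. For every $\mu<-2J$, all initial states approach a unique periodic state, in which $\psi_0$ is an eigenvector of $C(t)$ with population $n_0=\Theta/(-2J-\mu)$. The remaining population increases with $\mu$ and saturates. At saturation it is largest at the switching times, where, with $x=2\kappa\vartheta$,
\begin{align}
\frac{\Nc}{n_*}={}&\frac12+\frac{L-2}{2}\,(1+x\coth x)\nonumber\\
&+\frac{x(\cosh x+\cos2\vartheta)}{\sinh x}\,\frac{(L-2)(L-4)}{12}.
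\label{eq:Nc}
\end{align}
Fast switching, $\vartheta\to0$, returns Eq.~\eqref{eq:static}. In general, the inequalities $x\coth x\le1+x^2/3$, $\tanh(x/2)\le x/2$ and $x\le\sinh x$ give
\begin{equation}
\Nc\le n_*\left[L-\frac32+\left(\cos^2\vartheta+\kappa^2\vartheta^2\right)\frac{L^2}{6}\right].
\label{eq:upper}
\end{equation}
At resonance, the quadratic term of the static ring is suppressed by the factor $(\pi\kappa/2)^2$. For a dye, $\kappa$ is of order $10^{-4}$.

Saturation implies coherence around the entire ring. By symmetry, all sites have the same intensity. Hence $C-n_0|\psi_0\rangle\langle\psi_0|$ is a positive semidefinite matrix with diagonal $\Nex/L$, and none of its elements exceeds this value in modulus. For a total photon number $N$, the fringe visibility of any two sites therefore satisfies, at all times,
\begin{equation}
|C_{jj'}|/C_{jj}\ge1-2\Nc/N .
\label{eq:vis}
\end{equation}
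In an infinite ring the correlations still decay exponentially. For large $n$ and small $x$, however, the coherence length is~\cite{SM}
\begin{equation}
\xi\simeq\frac{2Jn}{\Theta}\,\frac{1}{\cos^2\vartheta+\kappa^2\vartheta^2}.
\label{eq:xi}
\end{equation}
The first factor is the static result~\cite{Gladilin,Yzewyn}, and the second is the gain from switching.

We next show that no other drive does appreciably better. Let $h(t)$ be any bounded periodic Hamiltonian and $C(t)>0$ a periodic solution of Eq.~\eqref{eq:model}. Denote its eigenvalues by $n_0\ge n_1\ge\dots$ and its leading unit eigenvector by $u(t)$. The commutator changes neither $\det C$ nor $n_0$, so for almost all $t$
\begin{align}
\frac{1}{2\kappa}\frac{d}{dt}\ln\det C&=L\mu-\Tr h+\Theta\sum_{i\ge0}\frac1{n_i},\nonumber\\
\frac{1}{2\kappa}\frac{d}{dt}\ln n_0&=\mu-u^\dagger hu+\frac{\Theta}{n_0}.
\end{align}
Both left-hand sides vanish when averaged over a period, which we denote by an overline. Eliminating $\mu$ yields the sum rule
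\begin{equation}
\sum_{i\ge1}\overline{\left(\frac1{n_i}-\frac1{n_0}\right)}=\frac{LW}{\Theta},\quad
W=\overline{\frac{\Tr h}{L}-u^\dagger hu}.
\label{eq:sumrule}
\end{equation}
It is a counterpart, for populations, of the trace bound on relaxation rates in nonreversible diffusions~\cite{Lelievre}. The Cauchy-Schwarz inequality gives $\overline{\Nex}\,\sum_{i\ge1}\overline{1/n_i}\ge(L-1)^2$, so that $\Nc\ge\Theta(L-1)^2/(LW)$ for $n_0\to\infty$.

Suppose now that the condensate is evenly spread, $|u_j|^2=1/L$, and that only neighbors are coupled, with a modulus whose average over bonds and time is $J$. The site energies then cancel in $W$, and the tunneling terms give $W\le2J$ for any choice of their phases. Thus
\begin{equation}
\Nc\ge n_*\left(L-2+1/L\right).
\label{eq:lower}
\end{equation}
At resonance, Eq.~\eqref{eq:upper} exceeds this bound by less than $n_*[1/2+(\pi\kappa L)^2/24]$. For all $L\le1/\kappa$ the difference is below $n_*$, the thermal population of one site.

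Switching also gives access to states with a phase winding $\ell$, for $0<\ell\le L/4$. We keep $\vartheta=\pi/2$ and insert after each pulse an interval $\tau'$ in which all bonds are closed. During this interval the site energies are $\pm(-1)^j\Delta$, with the upper sign after $S_1$ and
\begin{equation}
\Delta\tau'=k_\ell=2\pi\ell/L .
\label{eq:kick}
\end{equation}
Negative windings follow by reflection. A field whose phase advances by $2k_\ell$ from one double well to the next is thereby brought into phase on the bonds that open next. We prove~\cite{SM} that a single mode condenses, at the threshold given by
\begin{equation}
\cosh[\kappa\mu_\mathrm{c}(\tau+\tau')]=\cosh(\pi\kappa/2)\cosh(\kappa k_\ell),
\label{eq:muc}
\end{equation}
with $\mu_\mathrm{c}<0$. This mode circulates towards increasing $j$, and its phase winds by $2\pi\ell$ at all times. For $\ell=L/4$, which includes $\ell=1$ in the four-site ring, the switching instants are excepted, because the winding is undefined there. With $\alpha=\sqrt{1+(4\ell/L)^2}\le\sqrt2$, the critical number is
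\begin{equation}
\Nc^{(\ell)}=n_*\Big(1+\frac{\tau'}{\tau}\Big)\Big[\alpha(L-2)+\frac1{2\alpha}+\frac{\alpha^3(\pi\kappa L)^2}{24}\Big]
\label{eq:Nl}
\end{equation}
up to a relative error $O(\kappa)$ that is uniform in $L$ and $\ell$. Neither a synthetic flux for the tunneling matrix elements nor a structured pump is needed, since $h(t)$ is real and the pump is uniform.

For a numerical example we take from Ref.~\cite{Redmann} the coupling $J=2\pi\times25$~GHz and $T=300$~K, and identify $1/(2\kappa\Theta)$ with the quoted thermalization time of 130~ps. This gives $n_*\approx125$, $\kappa\approx10^{-4}$ and $\tau=5$~ps. These numbers count ring modes only, since the harmonic trap of that experiment is not part of our model. For $L=1000$, switching lowers $\Nc$ from $2.1\times10^7$ to $1.25\times10^5$ and shortens the slowest relaxation time of the excited modes from 0.8~ms to 16~ns~\cite{SM}. An error of 1\% in the pulse area raises this $\Nc$ by 4\% and still leaves a gain of $4\times10^3$ in Eq.~\eqref{eq:xi}. With 500 photons per site, $N\ge2\Nc$ holds up to $L=12$ in the static ring, and up to $L\approx2\times10^4$ in the switched ring with the same error.

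Three further results concern the $\ell=0$ condensate under less ideal conditions~\cite{SM}. First, the pulses may have any shape, which changes $\Nc$ by at most a factor $e^{2x}$. Second, for $\kappa\to0$, a slightly detuned drive tolerates arbitrary perturbations of norm small compared with $J/L$, whereas the level spacing that protects a static ring is of order $J/L^2$. Third, the condensate of the ideal ring is linearly stable against local saturation of a finite dye reservoir, for every $L$ and every pump power above threshold. This holds if the photon lifetime is below $1/(\kappa J)\approx60$~ns.

To conclude, alternating the bonds of a ring lets a dye condense photons at the smallest critical number that periodic modulation allows, up to an additive constant. The condensate is coherent over all sites, and its winding number can be chosen. The state is not one of thermal equilibrium, because the drive does work on the excited modes. Its mode selection nevertheless rests on the same energy dependence of absorption and emission as in the static experiment.

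An experimental test requires full modulation of the couplings at the frequency of the bandwidth, 100~GHz in our example, in wells deep enough to keep higher orbitals off resonance. To our knowledge this has not been achieved in a dye microcavity. A smaller $J$ lowers the frequency at the price of a larger $n_*$. On the theoretical side, we have not treated noise with a small reservoir~\cite{Yzewyn}, the combined effect of disorder and saturation~\cite{Luyckx}, or errors in the phase $k_\ell$, which enter on the scale $\kappa$. Two-dimensional lattices built from alternately opened four-site rings are a natural next step.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{I. Photon-dye model}

Let $f$ be the excited fraction of the molecules and $\gamma$ the cavity loss rate. A mode of energy $E$ gains photons at the rate $\Gamma_+=fB_\mathrm{e}(E)$ and loses them at the rate $\Gamma_-=(1-f)B_\mathrm{a}(E)+\gamma$. The Kennard-Stepanov relation states that $B_\mathrm{e}/B_\mathrm{a}\propto e^{-E/\kT}$. For identical local reservoirs with a short memory, these rates apply to the instantaneous eigenmodes of $h(t)$. The Born-Markov equation for $c_{jj'}=\langle a^\dagger_{j'}a_j\rangle$ is then
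\begin{equation}
\dot c=-i[h,c]-\tfrac12\{\Gamma_-(h)-\Gamma_+(h),c\}+\Gamma_+(h),
\end{equation}
where Lamb shifts are absorbed in $h$. We linearize the rates across the band,
\begin{equation}
\Gamma_--\Gamma_+=2\kappa(E-\mu),\qquad \Gamma_+=2\kappa[\Theta-\lambda(E-\mu)] .
\end{equation}
This is accurate for $J,\Delta\ll\kT$. For the drive~\eqref{eq:drive} it involves no approximation, because $h(t)$ has only two eigenvalues. The shifted matrix $C=c+\lambda$ obeys Eq.~\eqref{eq:model}. The parameters satisfy $1/\Theta=\partial_E\ln(\Gamma_-/\Gamma_+)$ at $E=\mu$, which tends to $1/\kT$ for $\gamma\to0$. The offset $\lambda$ is of order one for a dye spectrum that varies on the scale $\kT$. We treat $\kappa,\Theta>0$ and $\lambda$ as constants, since $f$ changes little near threshold.

Let $U(t,t')$ be the propagator generated by $-ih-\kappa(h-\mu)$. Whenever it decays, every solution approaches
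\begin{equation}
C(t)=2\kappa\Theta\int_{-\infty}^{t}U(t,t')\,U(t,t')^\dagger\,dt' .
\label{eq:int}
\end{equation}
This state is periodic, positive definite and unique, so it shares all symmetries of the drive. It increases with $\mu$ as a matrix, because $\mu$ enters only through the factor $e^{2\kappa\mu(t-t')}$.

\section*{II. Steady state of the switched ring}

For Eq.~\eqref{eq:drive} we have $h\ge-2J$, so $U$ decays for $\mu<-2J$. The reflection $j\to1-j$ preserves $S_1$ and $S_2$. Together with translations by two sites, it makes all site intensities equal.

Write $\psi_j=a\,e^{ikj}$ on even sites and $\psi_j=b\,e^{ikj}$ on odd sites, with $k=2\pi m/L$ and $m=0,\dots,L/2-1$. Then $C$ splits into $2\times2$ blocks $C_k$ acting on $(a,b)$, and
\begin{equation}
S_1=\cos k\,\sigma_x-\sin k\,\sigma_y,\qquad S_2=\sigma_xS_1\sigma_x .
\end{equation}
The block $k=0$ is static. Its eigenvectors $\psi_0$ and $\psi_\pi$ have the populations
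\begin{equation}
n_\pm=\frac{\Theta}{\mp2J-\mu}=\frac{xn_*}{g\mp x},\qquad g=2\kappa|\mu|\tau .
\end{equation}

For $k\ne0$, expand the block at the start of the $S_1$ pulse as $C_k=c_0+c_1S_1+c_2(\sin k\,\sigma_x+\cos k\,\sigma_y)+c_3\sigma_z$. The bonding and antibonding populations are $p_\pm=c_0\pm c_1$. Denoting values at the end of the pulse by primes, Eq.~\eqref{eq:model} gives
\begin{equation}
p_\pm'=a_\pm p_\pm+q_\pm,\qquad c_2'+ic_3'=e^{-g-2i\vartheta}(c_2+ic_3),
\label{eq:pulse}
\end{equation}
with $a_\pm=e^{-g\pm x}$ and $q_\pm=(1-a_\pm)n_\pm$. The second pulse is the $\sigma_x$ conjugate of the first, so uniqueness requires $C_k=\sigma_xC_k'\sigma_x$. In components,
\begin{equation}
c_0=c_0',\quad c_1=c_1'\cos2k+c_2'\sin2k,\quad c_2=c_1'\sin2k-c_2'\cos2k,\quad c_3=-c_3' .
\end{equation}
Eliminating $c_3$ gives $c_2'=\rho c_2$ with $\rho=(e^{-g}+\cos2\vartheta)/(e^{g}+\cos2\vartheta)$. Eliminating $c_2$ then gives $c_1=c_1'(\rho+\cos2k)/(1+\rho\cos2k)$. Equivalently,
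\begin{equation}
p_\pm=p_\pm'\mp m_k(p_+'-p_-'),\qquad \frac1{m_k}=1+\frac{\cot^2k}{\eta},\qquad
\eta=\frac{1-\rho}{1+\rho}=\frac{\sinh g}{\cosh g+\cos2\vartheta}.
\label{eq:mix}
\end{equation}
With $\nu_\pm=a_\pm/(1-a_\pm)$, Eqs.~\eqref{eq:pulse} and~\eqref{eq:mix} are solved by
\begin{equation}
p_\pm'=n_\pm\mp\nu_\pm\,\frac{n_+-n_-}{1/m_k+\nu_++\nu_-}.
\label{eq:ppm}
\end{equation}
We use $\nu_+-\nu_-=\sinh x/(\cosh g-\cosh x)$ and $1+\nu_++\nu_-=\sinh g/(\cosh g-\cosh x)$. The population $N_k=\Tr C_k$ at the switching times becomes
\begin{equation}
N_k=n_++n_--\frac{B}{1+\beta^2\cot^2k},\quad
B=(n_+-n_-)\frac{\sinh x}{\sinh g},\quad
\beta^2=\frac{(\cosh g-\cosh x)(\cosh g+\cos2\vartheta)}{\sinh^2g}.
\label{eq:Nk}
\end{equation}

\emph{Critical number.} At threshold, $g\to x$, we have $n_-\to n_*/2$ and $\beta^2\simeq(g-x)/\eta$. The divergence of $n_+$ cancels in Eq.~\eqref{eq:Nk} and leaves
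\begin{equation}
N_k=n_*\left[1+x\coth x+\frac{x}{\eta}\cot^2k\right].
\end{equation}
Adding $n_-$ and using $\sum_{m=1}^{L/2-1}\cot^2(2\pi m/L)=(L-2)(L-4)/12$ proves Eq.~\eqref{eq:Nc}. During a pulse at threshold, $p_+$ grows linearly and $p_-$ decays exponentially towards $n_-$. It does so from above, by Eq.~\eqref{eq:ppm}. Hence $N_k(t)$ is convex with equal values at both ends, and it is largest at the switching times. By monotonicity in $\mu$, $\Nex(t)\le\Nc$ for all $t$ and all $\mu<-2J$.

\emph{Pulse shape.} Let the coupling have any nonnegative profile of area $\vartheta$ within each interval $\tau$. Then $h(t)$ still commutes with itself during a pulse, and only $q_\pm$ change. Each $q_\pm$ equals $2\kappa\Theta$ times an integral of an exponential over the pulse. At threshold the exponents lie in $[-x,x]$ and $[-2x,0]$, respectively, so $q_\pm$ change by at most a factor $e^{2x}$. Since $0<m_k\le1$, iteration of Eqs.~\eqref{eq:pulse} and~\eqref{eq:mix} expresses all populations as combinations of $q_\pm$ with nonnegative coefficients. The same factor therefore bounds the change of $\Nc$.

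\emph{Coherence length.} For $L\to\infty$ and even $r$, $\mathrm{Re}\,C_{j,j+r}=(2\pi)^{-1}\int_0^\pi N_k\cos kr\,dk$. Near threshold $\beta<1$, and we define $\xi$ by $\tanh(1/\xi)=\beta$. The Poisson kernel $\beta/(\sin^2k+\beta^2\cos^2k)=\sum_{m\in\mathbb Z}e^{-2|m|/\xi}e^{2imk}$ gives
\begin{equation}
\mathrm{Re}\,C_{j,j+r}=\frac{B\beta\,e^{-r/\xi}}{2(1-\beta^2)}\quad(r>0),\qquad
n=C_{jj}=\frac{n_++n_--B}{2}+\frac{B\beta}{2(1+\beta)} .
\end{equation}
For $g\to x$, $n_++n_--B$ stays bounded and $B\beta^2\to xn_*/\eta$. Thus $\xi/n\to2\eta/(xn_*)$, which is Eq.~\eqref{eq:xi} for small $x$.

\section*{III. Condensates with phase winding}

A step now consists of a pulse and a detuning interval, and the second step of each period is again the $\sigma_x$ conjugate of the first. Put $s=\pi\kappa/2$, $y=\kappa k_\ell$ and $z=-\kappa\mu(\tau+\tau')$. The propagator of the first step, multiplied by $\sigma_x$, is
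\begin{equation}
e^{-z}\sigma_x\,e^{-(i+\kappa)k_\ell\sigma_z}\,i(S_1\cosh s+\sinh s)=ie^{-z}R^\dagger VR,\qquad
V=e^{(y+iq)\sigma_z}(\cosh s+\sigma_x\sinh s).
\end{equation}
Here $R=e^{-ik\sigma_z/2}$ and $q=k_\ell-k$, and we let $k$ run over a zone of length $\pi$ that contains $k_\ell$. In the basis rotated by $R$, the steady state satisfies $C_k=e^{-2z}VC_kV^\dagger+Q$, where $Q$ is the contribution of one step to Eq.~\eqref{eq:int}. Near threshold all singular values of $U$ within a step are $1+O(\kappa)$, uniformly in $k$, $L$ and $\ell$. Therefore
\begin{equation}
Q=2\kappa\Theta(\tau+\tau')[1+O(\kappa)]=2sn_*(1+\tau'/\tau)[1+O(\kappa)]
\label{eq:Q}
\end{equation}
in operator norm. Up to this factor, $\Tr C_k$ equals $F(q)=\sum_{n\ge0}e^{-2zn}\|V^n\|^2$, where $\|\cdot\|$ is the Frobenius norm.

Since $\det V=1$, the eigenvalues of $V$ are $e^{\pm\zeta}$ with
\begin{equation}
\cosh\zeta=\cosh s\,\cosh(y+iq).
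\label{eq:zeta}
\end{equation}
At $q=0$, $\zeta=z_\mathrm{c}>0$ is real, and $z=z_\mathrm{c}$ is Eq.~\eqref{eq:muc}. For general $q$, let $X=\cosh(2\,\mathrm{Re}\,\zeta)$ and $Y=\cos(2\,\mathrm{Im}\,\zeta)$. Then
\begin{equation}
X+Y=\cosh^2s\,(\cosh2y+\cos2q),\qquad XY=\cosh^2s\,(1+\cosh2y\cos2q)-1 .
\end{equation}
These relations give
\begin{equation}
(\cosh2z_\mathrm{c}-X)(\cosh2z_\mathrm{c}-Y)=\sinh^22s\,\cosh^2y\,\sin^2q .
\end{equation}
For $q\ne0$ this is positive, so $|\mathrm{Re}\,\zeta|<z_\mathrm{c}$. Hence the steady state exists for all $z>z_\mathrm{c}$, and only the block $q=0$ reaches threshold.

By the Cayley-Hamilton theorem, $V^n=\cosh n\zeta+(V-\cosh\zeta)\sinh n\zeta/\sinh\zeta$. The two terms are orthogonal in the Frobenius product, and $\|V-\cosh\zeta\|^2=2\cosh2s\cosh2y-X-Y$. Summing the geometric series gives
\begin{equation}
F=1+\sinh2z\;\frac{\cosh2z+\cosh2s\cosh2y-X-Y}{(\cosh2z-X)(\cosh2z-Y)},
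\end{equation}
which extends to $\sinh\zeta=0$ by continuity. At $z=z_\mathrm{c}=s\alpha[1+O(\kappa^2)]$,
\begin{equation}
F=1+\frac{\sinh2z_\mathrm{c}}{\sinh^22s\,\cosh^2y}\left[2\cosh^2s+\frac{\cosh2s\cosh2y-1}{\sin^2q}\right]
=\left[\frac\alpha s+\frac{s\alpha^3}{\sin^2q}\right][1+O(\kappa)] .
\end{equation}

At $q=0$ all entries of $V$ are positive. Its leading eigenvector $(r_\mathrm{e},r_\mathrm{o})$ is therefore positive, and it is the condensate mode. The orthogonal unit vector $l$ is a left eigenvector with eigenvalue $e^{-z_\mathrm{c}}$. Its population $l^\dagger Ql/(1-e^{-2z-2z_\mathrm{c}})$ stays finite and amounts to a term $[1+O(\kappa)]/(4s\alpha)$ in units of Eq.~\eqref{eq:Q}. Adding the $L/2-1$ other blocks, with $\sum_{q\ne0}\sin^{-2}q=(L^2-4)/12$, proves Eq.~\eqref{eq:Nl}.

\emph{Winding number.} We define the winding as $(2\pi)^{-1}\sum_j\arg(\psi_{j+1}/\psi_j)$, with each phase step in $(-\pi,\pi)$. At the start of the $S_1$ pulse, the condensate is $(\psi_{2m},\psi_{2m+1})\propto e^{2imk_\ell}(r_\mathrm{e},r_\mathrm{o})$. We have $r_\mathrm{e}>r_\mathrm{o}$, since otherwise the two rows of the eigenvalue equation would give $s+y\le z_\mathrm{c}\le s-y$. After a partial pulse area $\theta\in(0,\pi/2)$,
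\begin{equation}
\frac{\psi_{2m+1}}{\psi_{2m}}=\frac{1-w}{1+w},\qquad w=\frac{r_\mathrm{e}-r_\mathrm{o}}{r_\mathrm{e}+r_\mathrm{o}}\,e^{-2(i+\kappa)\theta}.
\end{equation}
Because $|w|<1$ and $\mathrm{Im}\,w<0$, the phase step $\varphi$ across an open bond lies in $(0,\pi/2)$. The current thus flows towards increasing $j$. The step across a closed bond is $2k_\ell-\varphi$. At the end of the pulse $\varphi=0$, and during the detuning interval $\varphi$ rises linearly to $2k_\ell$. All steps lie in $(-\pi,\pi)$, except at the switching instants when $\ell=L/4$. Their sum is $Lk_\ell=2\pi\ell$. The second half of the period is a translate of the first.

\emph{Relaxation.} For $\ell=0$ and $\tau'=0$, Eq.~\eqref{eq:zeta} reads $\cosh\zeta=\cosh s\cos k$. Hence $\zeta$ is imaginary for all $k\ne0$ if $\tan(2\pi/L)\ge\sinh s$, that is, for $L\lesssim4/\kappa$. At threshold all these populations relax at the rate $4\kappa J$. The slowest rate in the static ring is $8\kappa J\sin^2(\pi/L)$.

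\section*{IV. Mean energy and imperfections}

Let $U_0(t)$ be the unitary evolution under Eq.~\eqref{eq:drive} at resonance. Each pulse acts as $iS_{1,2}$, so after the round-trip time $t_\mathrm{R}=L\tau=\pi L/4J$ we have $U_0(t_\mathrm{R})=i^L$. Define $K=t_\mathrm{R}^{-1}\int_0^{t_\mathrm{R}}U_0^\dagger hU_0\,dt$. In pulse number $m=0,\dots,L-1$, the field that started on the even site $j$ is coupled to the field that started on $j+2m+1$. Each pair of an even and an odd site occurs twice. Thus $K_{jj'}=-4J/L$ for odd $j-j'$ and zero otherwise, which is Eq.~\eqref{eq:K}.

For small $\epsilon>0$, consider
\begin{equation}
\tilde h(t)=(1-\epsilon/L)\,h(t)+v(t),\qquad \|v(t)\|_\mathrm{op}\le\epsilon^2J/L ,
\end{equation}
where $v$ is any Hermitian matrix with the period of the drive. It may describe site disorder, unequal couplings or residual tunneling through closed bonds. We show that for $\kappa\to0$ the condensate mode is $\psi_0+O(\epsilon)$ and
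\begin{equation}
\Nc\le(L-1)\,n_*\,[1+O(\epsilon)],
\label{eq:robust}
\end{equation}
with constants independent of $L$ and $v$.

Let $\tilde U(t)$ be the unitary evolution under $\tilde h$, let $U_\mathrm{F}=\tilde U(2\tau)$, and let $K_1$ be the average of $\tilde U^\dagger\tilde h\tilde U$ over one period. One period of Eq.~\eqref{eq:model} maps
\begin{equation}
C\mapsto U_\mathrm{F}\left[C-2\kappa\tau\left(\{K_1-\mu,C\}-2\Theta\right)+O(\kappa^2)\right]U_\mathrm{F}^\dagger .
\end{equation}
At zeroth order the fixed point commutes with $U_\mathrm{F}$. At first order, the term in round brackets must vanish when projected on such matrices. Choose eigenvectors $e_a$ of $U_\mathrm{F}$ that diagonalize $K_1$ within each eigenspace, and put $E_a=e_a^\dagger K_1e_a$. For $\mu<\min_aE_a$ the projected equation is invertible, and $C\to\sum_a\Theta\,e_ae_a^\dagger/(E_a-\mu)$. Since $e_a$ is an eigenvector of $U_\mathrm{F}$, we may replace $K_1$ in $E_a$ by the average $\tilde K$ over a round trip.

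Because $t_\mathrm{R}\|\tilde h-h\|_\mathrm{op}=O(\epsilon)$, the Dyson series gives, in operator norm,
\begin{equation}
\tilde K=K+O(\epsilon J),\qquad i^{-L}U_\mathrm{F}^{L/2}=1+\frac{i\pi\epsilon}{4J}K+O(\epsilon^2).
\end{equation}
The Hermitian matrix $(4J/\pi\epsilon)\,\mathrm{Im}(i^{-L}U_\mathrm{F}^{L/2})$ is thus a function of $U_\mathrm{F}$ that equals $K+O(\epsilon J)$. By Eq.~\eqref{eq:K} its lowest eigenvalue is simple and isolated. The corresponding eigenvector is therefore one of the $e_a$, say $e_0$, and $e_0=\psi_0+O(\epsilon)$. All other $e_a$ have an overlap $O(\epsilon)$ with $\psi_0$. It follows that $E_0=-2J+O(\epsilon J)$ and $E_a\ge-O(\epsilon J)$ for $a\ne0$. Summing $\Theta/(E_a-E_0)$ proves Eq.~\eqref{eq:robust}.

\section*{V. Stability against local saturation of the dye}

Let each site contain $M$ molecules with excited fraction $f_j$, pump rate $P$ and spontaneous decay rate $\Gamma_0$. Neglecting noise and changes of the refractive index, the mean-field equations are
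\begin{equation}
\dot\psi_j=-i(h\psi)_j+\tfrac12(A_j-\gamma\psi_j),\qquad
M\dot f_j=M[P(1-f_j)-\Gamma_0f_j]-\mathrm{Re}(\psi_j^*A_j),
\end{equation}
with $A_j=f_j[B_\mathrm{e}(h)\psi]_j-(1-f_j)[B_\mathrm{a}(h)\psi]_j$. For the drive~\eqref{eq:drive} and any pump above threshold, they have the uniform solution $\psi_j=\sqrt n\,e^{2iJt}$, $f_j=f$. For this solution $G=\Gamma_-(h)-\Gamma_+(h)=2\kappa(h+2J)$, so $0\le G\le8\kappa J$.

Put $\psi_j=\sqrt n\,e^{2iJt}(1+\chi_j)$, $f_j=f+\phi_j$ and $D=B_\mathrm{e}(-2J)+B_\mathrm{a}(-2J)$. To linear order,
\begin{equation}
\dot\chi=-i(h+2J)\chi-\tfrac12G\chi+\tfrac12D\phi,\qquad
M\dot\phi=-[M(P+\Gamma_0)+Dn]\phi-n\,\mathrm{Re}(2\gamma\chi-G\chi).
\end{equation}
For $\mathcal F=|\chi|^2+MD|\phi|^2/(4\gamma n)$, the terms proportional to $\phi\cdot\mathrm{Re}\,\chi$ cancel. Using $|G\chi|^2\le8\kappa J\,\chi^\dagger G\chi$, we obtain
\begin{equation}
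\dot{\mathcal F}\le-\chi^\dagger G\chi-\frac{D^2}{2\gamma}|\phi|^2+\frac{D}{2\gamma}\sqrt{8\kappa J\,\chi^\dagger G\chi}\;|\phi| .
\end{equation}
The right-hand side is a negative definite form in $(\chi^\dagger G\chi)^{1/2}$ and $|\phi|$ if $\kappa J<\gamma$. A solution with constant $\mathcal F$ must then have $\phi=0$ and $G\chi=0$ during both pulses. This makes $\chi$ constant in time and uniform in space, and $\dot\phi=0$ makes it imaginary. Such a perturbation is a change of the global phase. Consequently all other Floquet multipliers lie strictly inside the unit circle, for every even $L$, every $\vartheta$ and every $n>0$.

\end{document}
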